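\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ltd}{L^2(\R^d)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
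\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Non-uniqueness on arbitrary lattices]{Non-uniqueness in sampled STFT phase retrieval:\\ all lattices and all unavoidable ambiguities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grohs and Liehr proved that, for every window, spectrogram samples on a symplectic or separable lattice fail to determine some functions in $\ltd$ up to a global phase. For $d\ge2$ their theorem applies to a null set of lattices. We extend it to every lattice in every dimension, and to every coset of a proper closed subgroup of $\R^{2d}$ enlarged by finitely many points. The counterexamples arise by conjugating the coefficients of time-frequency shifts of the reflected window along a coset of the adjoint lattice. We then show that this list of counterexamples is complete: every sufficiently fine dilate of any lattice admits a window, in any prescribed open set of Schwartz functions, for which there is no other ambiguity in $\ltd$. For this window at most two inequivalent signals share the same samples, and an open dense set of signals is uniquely determined.
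\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\ltd$ with window $g\in\ltd$ is
$$
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt .
$$
For a well-localized window, the values of $V_gf$ on a fine lattice $\cL\subseteq\R^{2d}$ determine $f$. In phase retrieval only the moduli of these values are known, and one can at best recover the class of $f$ under the relation
$$
f\sim h\iff f=\nu h\ \text{ for some }\nu\in\T=\{\nu\in\C:|\nu|=1\}.
$$
The signals for which this fails form the set
$$
\cN(g,\cL)=\{f\in\ltd:\ |V_gf|=|V_gh|\text{ on }\cL\text{ for some }h\in\ltd,\ h\nsim f\}.
$$

For $d=1$, this set is nonempty for every lattice. This is due to Alaifari and Wellershoff \cite{AW} for the Gaussian and to Grohs and Liehr \cite{GL1} for all windows. In higher dimensions the main theorem of Grohs and Liehr \cite[Theorem 1.1]{GL2} gives $\cN(g,\cL)\ne\emptyset$ for all windows, provided that
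\begin{equation}\label{eq:old}
\cL\subseteq S(\R^d\times\Delta)\quad\text{for some }S\in\mathrm{Sp}_{2d}(\R)\text{ and some lattice }\Delta\subseteq\R^d .
\end{equation}
For $d\geq2$ almost no lattice satisfies \eqref{eq:old}; see Remark \ref{rem:null}.

Later work has restored uniqueness by using several windows \cite{GLR1} or irregular sampling sets \cite{GLR2}, most recently uniformly discrete ones \cite{DGLT}. The size of $\cN(g,\cL)$ has been studied for the univariate Gaussian. In that case it is dense in $L^2(\R)$ for every lattice \cite{ABSW,ABW}, and so is its complement if the lattice has density above one \cite{W}. The survey \cite{Phasebook} asks which of the two sets is larger.

\subsection{Motivation: the choice of the window}

In applications such as ptychography the hardware dictates a lattice, while the window can be designed. One would therefore like to know which ambiguities are forced by the lattice and which are defects of a particular window. This amounts to two questions. Does every lattice force ambiguities? If so, what is the complete list of those that no window can remove? We answer the first question in general, and the second for fine lattices of every shape.

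\subsection{Contributions}

\begin{theorem}\label{thm:A}
Let $d\geq1$. Suppose that $\cL\subseteq\R^{2d}$ is a lattice or, more generally, that all but finitely many points of $\cL$ lie in one coset of a proper closed subgroup of $\R^{2d}$. Then for every $g\in\ltd$ there are $f,h\in\ltd$ with
$$
|V_gf|=|V_gh|\ \text{ on }\cL\qquad\text{and}\qquad f\nsim h.
$$
Moreover, $\cN(g,\cL)$ contains an infinite-dimensional cone.
\end{theorem}

The full Gaussian spectrogram determines every signal. Hence $\R^{2d}$ is the only closed subgroup on which some window does phase retrieval.

To describe the counterexamples, put $\cR f(t)=f(-t)$ and, for $z=(x,\omega)$ and $z'=(x',\omega')$,
$$
W_zf(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),\qquad [z,z']=x'\cdot\omega-x\cdot\omega'.
$$
The adjoint of a subgroup $\cL$ is $\cL^\circ=\{\mu:[\mu,\cL]\subseteq\Z\}$. The ambiguous pairs are
\begin{equation}\label{eq:pair}
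f=\sum_{\mu\in w+\cL^\circ}s_\mu W_\mu\cR g,\qquad
f_\times=\sum_{\mu\in w+\cL^\circ}\overline{s_\mu}\,W_\mu\cR g\qquad(w\in\R^{2d}).
\end{equation}
The idea of conjugating the coefficients of shifts of $\cR g$ is taken from \cite{GL1,GL2}, where the shifts form a lattice in a Lagrangian subspace. Theorem \ref{thm:A} follows quickly once that restriction is dropped. Most of our work goes into the converse.

\begin{theorem}\label{thm:B}
Let $d\geq1$, let $\cL_0\subseteq\R^{2d}$ be any lattice, and let $\mathcal U$ be a nonempty open subset of the Schwartz space $\mathscr S(\R^d)$. For every sufficiently small $\varepsilon>0$ there is a window $g\in\mathcal U$ such that, for $\cL=\varepsilon\cL_0$ and all $f,h\in\ltd$, the following are equivalent:
\begin{enumerate}
\item $|V_gf|=|V_gh|$ on $\cL$.
\item Either $h\sim f$, or $f$ has the form \eqref{eq:pair} with $w\in\R^{2d}$ and $(s_\mu)\in\ell^2$, and $h\sim f_\times$.
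\end{enumerate}
\end{theorem}

The windows are explicit finite combinations of time-frequency shifts of Hermite functions of degree at most one. No decay or regularity is required of $f$ and $h$.

\begin{corollary}\label{cor:C}
The window in Theorem \ref{thm:B} can be chosen so that in addition:
\begin{enumerate}
\item At most two classes in $\ltd/{\sim}$ have the same spectrogram samples on $\cL$.
\item $\cN(g,\cL)$ is nowhere dense in $\ltd$.
\end{enumerate}
\end{corollary}

Thus Theorem \ref{thm:A} cannot be strengthened to produce three signals instead of two. Nor does the density of counterexamples found in \cite{ABSW,ABW} extend to all windows near the Gaussian.

\subsection{Outline}

Section \ref{sec:pre} collects the tools. Theorem \ref{thm:A} is proved in Section \ref{sec:eq}. Sections \ref{sec:rig}--\ref{sec:uc} establish a rigidity theorem in Fock space, from which Section \ref{sec:impl} derives Theorem \ref{thm:B} and Corollary \ref{cor:C}. Two lemmas are proved in the appendix.

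Several ingredients of the rigidity proof have well-known sources. It starts with an auxiliary polynomial in the manner of Thue and Siegel, and it uses singular weights as in \cite{Bo}. Truncating Taylor series at a large scale is also the first step in \cite{DGLT}. Proposition \ref{prop:fact} is an analogue of extension theorems for maps defined on a divisor \cite{Se}. The last step uses the touching paraboloids of Alexandrov, Bakelman and Pucci to obtain unique continuation of the kind studied in \cite{BLMS}.

\section{Preliminaries}\label{sec:pre}

\subsection{Time-frequency analysis}

We refer to \cite{Gr} for background. Put $\cA_gf(z)=\langle f,W_zg\rangle$, so that $|\cA_gf|=|V_gf|$. We have
\begin{equation}\label{eq:weyl}
W_zW_{z'}=e^{\pi i[z,z']}W_{z+z'},\qquad \cR W_z=W_{-z}\cR .
\end{equation}
In particular $W_z\cR$ is self-adjoint; this is the familiar reason why Wigner distributions are real \cite{Ro}. For $z\neq0$ the operator $W_z$ has no eigenvector, because $W_z^j=W_{jz}\to0$ weakly.

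\subsection{Lattices and shift-invariant spaces}\label{sec:lat}

Let $\cL$ be a lattice of covolume $\vol(\cL)$. Janssen's identity \cite{Ja,FL} states that
\begin{equation}\label{eq:J}
\vol(\cL)\sum_{\lambda\in\cL}\langle f_1,W_\lambda f_2\rangle W_\lambda f_3
=\sum_{\nu\in\cL^\circ}\langle f_3,W_\nu f_2\rangle W_\nu f_1
\end{equation}
whenever two of the functions are in $\mathscr S(\R^d)$ and the third is in $\ltd$.

For $g\in\mathscr S(\R^d)$ let $\cV_w$ be the closed span of $\{W_\mu\cR g:\mu\in w+\cL^\circ\}$. Suppose that
\begin{equation}\label{eq:dom}
\sum_{\nu\in\cL^\circ\setminus\{0\}}|\langle g,W_\nu g\rangle|<\|g\|^2 .
\end{equation}
Then the generators of $\cV_w$ form a Riesz basis of it, as their Gram matrix is diagonally dominant. By \eqref{eq:J}, the frame operator $S_gf=\sum_{\lambda\in\cL}\cA_gf(\lambda)W_\lambda g$ is inverted by a Neumann series in the $W_\nu$, $\nu\in\cL^\circ$. Hence $\cA_gf|_\cL$ determines $f$, and $S_g^{-1}\cV_w\subseteq\cV_w$. If $g_\varepsilon\to g_0\ne0$ in $\mathscr S(\R^d)$, then \eqref{eq:dom} holds for $g_\varepsilon$ and $\varepsilon\cL_0$ once $\varepsilon$ is small.

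\subsection{Fock spaces}\label{sec:fock}

On $\C^d$ we write $z\cdot w=\sum z_jw_j$ and $F^*(z)=\overline{F(\bar z)}$. For $b>0$ let $\cF_b$ be the space of entire functions with $\|F\|^2=(b/\pi)^d\int|F|^2e^{-b|z|^2}<\infty$. Let $B:\ltd\to\cF_\pi$ be the Bargmann transform \cite[Section 3.4]{Gr}. The unitary map $f\mapsto Bf(\sqrt{b/\pi}\,\cdot)$ onto $\cF_b$ turns $\cR$ into $F\mapsto F(-\cdot)$, and it turns $W_{(x,\omega)}$ into
$$
W_aF(z)=e^{b\bar a\cdot z-b|a|^2/2}F(z-a),\qquad a=\sqrt{\pi/b}\,(x-i\omega).
$$
All formulas above therefore hold in $\cF_b$, with $[a,a']=\frac b\pi\im(\bar a\cdot a')$. Entire functions that are $O(e^{b|z|^2/4})$ correspond to Schwartz functions. For an exponential polynomial $G$, the reproducing formula gives
\begin{equation}\label{eq:diff}
\langle F,W_zG\rangle=e^{-b|z|^2/2}\bigl(G^*(b^{-1}\partial-\bar z)F\bigr)(z),
\end{equation}
where $\bar z$ is treated as a constant and $e^{\ell\cdot\partial}F=\tau_\ell F:=F(\cdot+\ell)$.

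Fix a lattice $\Lambda\subseteq\C^d$ with basis $a_1,\dots,a_{2d}$, and put
$$
\Lambda^*=\{\mu:\im(\bar\mu\cdot\lambda)\in\pi\Z\text{ for all }\lambda\in\Lambda\},\qquad e_\mu(z)=e^{\bar\mu\cdot z}.
$$
The functions $e_\mu$, $\mu\in\Lambda^*$, are real on $\Lambda$. The adjoint of $\Lambda$ in $\cF_b$ is $b^{-1}\Lambda^*$. Given $c>0$, let
$$
\bx(z)=\bigl(-cz_1,\dots,-cz_d,\,e^{-c\bar a_1\cdot z},\dots,e^{-c\bar a_{2d}\cdot z}\bigr),\qquad \by(z)=\overline{\bx(z)}.
$$
The functions $G_\alpha(z)=\bx(z)^\alpha$, $\alpha\in\{0,\dots,k-1\}^{3d}$, form a basis of a translation-invariant space $\mathcal X_k$. The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:dual}
There is $C_0$, depending only on $a_1,\dots,a_{2d}$, with the following property. If $c\le1/(C_0k)$ and $b\le1/(C_0k^3)$, then there are entire functions $\tilde G_\beta=O(e^{b|z|^2/4})$ such that, in $\cF_b$,
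$$
\langle\tilde G_\beta,W_{\mu/b}G_\alpha\rangle=\delta_{\alpha\beta}\delta_{\mu0}\qquad(\mu\in\Lambda^*,\ \alpha,\beta\in\{0,\dots,k-1\}^{3d}).
$$
\end{lemma}

\begin{lemma}\label{lem:ker}
For every nontrivial character $\chi:\Lambda\to\T$ there are $b_0>0$ and a function $s(\lambda)=O(e^{-3b_0|\lambda|^2})$ on $\Lambda$ such that $s*\chi\ne0$, while $s*F=0$ for every entire $F=O(e^{b_0|z|^2})$. Here $*$ is convolution on $\Lambda$.
\end{lemma}

\subsection{Estimates for holomorphic functions}

Let $B_r$ be the ball of radius $r$ about the origin. We use four classical facts, in which $C$ depends only on the dimension and, in (F3), on the lattice.

\begin{itemize}
\item[(F1)] If $u$ is subharmonic, $u\le M$ on $B_{3r}$ and $\sup_{B_r}u\geq-M$, then the mean of $|u|$ over $B_r$ is at most $CM$. This follows from the sub-mean value inequality.
\item[(F2)] (Cartan's estimate \cite[Lecture 11]{Le}.) Let $F$ be entire on $\C$, with $|F(0)|\geq e^{-M}$ and $|F|\le e^M$ on $B_{2er}$, and let $0<\eta<1/2$. Then $\log|F|\geq-CM\log(1/\eta)$ on $B_r$, outside discs whose radii sum to at most $\eta r$.
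\item[(F3)] Let $F\not\equiv0$ be entire on $\C^m$ and $r\geq4$. The number of points of a lattice that lie in $B_r$ and within distance $1$ of a zero of $F$ is at most $Cr^{-2}\int_{B_{2r}}|\log|F||$. Indeed, by Lelong's lower volume bound \cite[\S15]{Ch}, the measure $\Delta\log|F|$ has mass at least $1/C$ in a unit ball about any zero. Now test this measure against a cut-off function.
\item[(F4)] (Gelfond's inequality.) The supremum norms of polynomials on a polydisc satisfy $\|P\|\,\|P'\|\le C^{\deg(PP')}\|PP'\|$.
\end{itemize}

\section{Main results}

\subsection{Spectrogram equalities}\label{sec:eq}

\begin{proposition}\label{prop:eq}
Let $\cL$ be a subgroup of $\R^{2d}$, let $g\in\ltd$, and suppose that the series \eqref{eq:pair} converge. Then
$$
\cA_gf_\times(z)=e^{2\pi i[w,z]}\,\overline{\cA_gf(z)}\qquad(z\in\cL).
$$
\end{proposition}

\begin{proof}
By \eqref{eq:weyl}, $\langle W_\mu\cR g,W_zg\rangle=e^{\pi i[\mu,z]}\langle W_{\mu-z}\cR g,g\rangle$, and the last inner product is real. So the left side is $e^{2\pi i[\mu,z]}=e^{2\pi i[w,z]}$ times its own conjugate. Multiply by $\overline{s_\mu}$ and sum.
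\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The case $g=0$ is trivial. Time-frequency shifts of the signal translate the spectrogram, so we may assume that the coset is a subgroup. Being closed and proper, it has a vector $\mu\neq0$ in its adjoint. The functions $W_{j\mu}\cR g$, $j\in\Z$, are linearly independent over $\C$, since otherwise $W_\mu$ would have an eigenvector.

Let $X$ consist of their finite real combinations $u$ for which $V_gu$ vanishes at the exceptional points. This real space is infinite-dimensional. If $u,v\in X$ are independent over $\R$, then they are independent over $\C$, so $u+iv\nsim u-iv$. By Proposition \ref{prop:eq} these two signals have the same spectrogram on $\cL$. The signals $u+iv$ form the required cone.
\end{proof}

\begin{remark}\label{rem:null}
Let $d\geq2$ and let $\cL$ be a lattice satisfying \eqref{eq:old}. Then $\cL^\circ$ contains $S(\delta,0)$ for every $\delta$ in the dual lattice of $\Delta$. So it contains independent vectors $\mu,\mu'$ with $[\mu,\mu']=0$. This imposes one of countably many nontrivial polynomial equations on a generating matrix of $\cL^\circ$. Hence such lattices form a null set.
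\end{remark}

\subsection{A rigidity theorem}\label{sec:rig}

Let $\Lambda_+$ be the set of nonnegative integer combinations of the $a_i$. Given a real subspace $\Pi\subseteq\C^d$, call a point of a set \emph{$\Pi$-isolated} if it is congruent modulo $\Pi$ to no other point of that set.

\begin{lemma}\label{lem:Sigma}
Let $\Sigma_1\subseteq\Lambda_+$ be finite and contain $0,a_1,\dots,a_{2d}$. There is a finite set $\Sigma$ with $\Sigma_1\subseteq\Sigma\subseteq\Lambda_+$ which, for every proper real subspace $\Pi$, has three $\Pi$-isolated points $\ell,\ell+a,\ell+a'\notin\Sigma_1$ with $\im(\bar a\cdot a')\ne0$.
\end{lemma}

\begin{proof}
Add $4d+1$ points $\ell$, one at a time. For all distinct earlier points $\ell',\ell''$, require that $\ell-\ell'$ lie in no proper subspace spanned by differences of earlier points, and that $\im(\overline{(\ell-\ell')}\cdot(\ell''-\ell'))\neq0$. Only finitely many proper affine subspaces have to be avoided.

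A new point that is congruent to an earlier one raises the dimension of the span of the differences lying in $\Pi$. So there are at most $2d-1$ such points. Every other new point that is not isolated is the first in the class of one of these. At least three isolated new points remain.
\end{proof}

Fix such a set $\Sigma$. Put $\ell_1=0$, $\ell_j=a_j$ for $2\le j\le d$, and $\Sigma_0=\Sigma\setminus\{\ell_1,\dots,\ell_d\}$. For nonzero complex numbers $t_\ell$, $\ell\in\Sigma$, define
\begin{equation}\label{eq:p}
p(\xi)=\sum_{j=1}^dt_{\ell_j}\xi_je^{\ell_j\cdot\xi}+\sum_{\ell\in\Sigma_0}t_\ell e^{\ell\cdot\xi},\qquad
\cT F(z)=\bigl(p(\partial-c\bar z)F\bigr)(z).
\end{equation}
By \eqref{eq:diff}, $\cT F(z)=e^{c|z|^2/2}\langle F,W_zG\rangle$ in $\cF_c$ for the window $G(z)=p^*(cz)$. An \emph{affine character} is a character $\Lambda\to\T$ times a unimodular constant.

\begin{theorem}\label{thm:rig}
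There is $c_0>0$ such that the following holds for $0<c<c_0$ and all nonzero coefficients $t_\ell$. If $U,V\in\cF_c$ are linearly independent over $\C$ and $\cT V\,\overline{\cT U}$ is real on $\Lambda$, then there is an affine character $\theta$ with
$$
\cT U=\theta\,\overline{\cT U}\quad\text{and}\quad\cT V=\theta\,\overline{\cT V}\qquad\text{on }\Lambda .
$$
\end{theorem}

The proof runs until the end of Section \ref{sec:uc}. Suppose that the theorem is false. For each large integer $k$ choose a counterexample $(c,(t_\ell),U,V)$ with $c\le e^{-k^2}$. We suppress the dependence on $k$ in the notation.

The quotients $\cT U(\lambda)/\cT V(\lambda)$ are real where defined. Since $\sum_\lambda(1+|\lambda|)^{-2d-1}<\infty$, there is a real $t$ whose distance from each of them is at least a fixed positive multiple of $(1+|\lambda|)^{-2d-1}$. Replacing $U$ by $U-tV$, we obtain
\begin{equation}\label{eq:m}
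\cT V(\lambda)=m_\lambda\cT U(\lambda),\qquad m_\lambda\in\R,\quad|m_\lambda|\le C_k(1+|\lambda|)^{2d+1}.
\end{equation}
Hence no affine character satisfies $\cT U=\theta\overline{\cT U}$ on $\Lambda$. The affine characters form a compact set, so
\begin{equation}\label{eq:sep}
\max_{\lambda\in\Lambda,\ |\lambda|\le C_k}\bigl|\cT U(\lambda)-\theta(\lambda)\overline{\cT U(\lambda)}\bigr|\geq1/C_k\qquad\text{for every }\theta .
\end{equation}

We introduce an integer $n=n_k\geq k$ and set
\begin{equation}\label{eq:par}
\eta=k^{-1/(8d)},\qquad b=\eta^4k^{-3},\qquad N=n^2/b,\qquad\rho^2=\eta N .
\end{equation}
Constants $C_k$ may depend on $k$ and on the $k$-th counterexample, but not on $n$. Constants $C$, $C_A$ and those implicit in $O(\cdot)$ bounds involving these parameters depend on neither $k$ nor $n$. For each $k$ we take $n$ large enough to absorb the finitely many constants $C_k$ that occur below.

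Let $\bx=(x_1,\dots,x_{3d})$ and $\by=(y_1,\dots,y_{3d})$ be indeterminates. For $\ell=\sum n_ia_i\in\Lambda_+$ put $Y_\ell=\prod y_{d+i}^{n_i}$. On the index set $I=\Sigma\sqcup\{1,\dots,d\}$ define monomials and operators by
\begin{gather*}
\fm_\ell=t_\ell Y_\ell\quad(\ell\in\Sigma_0),\qquad\fm_j=t_{\ell_j}Y_{\ell_j},\qquad\fm_{\ell_j}=y_j\fm_j,\\
D_\ell=\tau_\ell\quad(\ell\in\Sigma),\qquad D_j=\tau_{\ell_j}\partial_j .
\end{gather*}
Then
$$
\cT F(z)=L_F(z,\by(z)),\qquad\text{where}\quad L_F(z,\by)=\sum_{\beta\in I}(D_\beta F)(z)\,\fm_\beta(\by).
$$
The only one of these monomials that contains $y_1$ is $\fm_0=t_0y_1$.

\subsection{An auxiliary polynomial}

A \emph{formal polynomial} is a finite sum
$$
E=\sum s_{\mu\alpha\beta}\,e_\mu\bx^\alpha\by^\beta,\qquad\mu\in\Lambda^*.
$$
Its \emph{height} is $\max|s_{\mu\alpha\beta}|$. It has \emph{size} $A$ if $|\mu|\le An$ and all exponents are less than $Ak$. Put $E^\times=\sum\overline{s_{\mu\alpha\beta}}\,e_\mu\bx^\beta\by^\alpha$, and call $E$ \emph{Hermitian} if $E^\times=E$. Substituting $e_\mu(z)$ and $\bx(z)$ gives a function $E(z,\by)$. If $E$ is Hermitian, then $E(\lambda,\by(\lambda))$ is real for $\lambda\in\Lambda$. In the estimates of this subsection, $\by$ ranges over $\T^{3d}$.

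\begin{lemma}\label{lem:res}
Let $A\le k$ be a positive integer, and let $E$ have size $A$ and height $1$. Then
$$
|E(z,\by)|\le e^{C_An(1+|z|)},\qquad\sup_{B_\rho\times\T^{3d}}|E|\geq e^{-C_A\eta^2\rho^2}.
$$
\end{lemma}

\begin{proof}
The upper bound holds term by term. For the lower bound, pass to a coefficient of $\by^\beta$ and multiply by some $e_{-\mu}$, at the cost of a factor $e^{An\rho}$. We may then assume that $E$ is free of $\by$ and has a coefficient of modulus one at $\mu=0$.

Apply Lemma \ref{lem:dual} with $Ak$ and $b'=1/(C_0A^3k^3)$. Pairing $E$ with the dual functions gives $\|E\|_{\cF_{b'}}\geq1/C_k$. If $R=C_A'k^3n$ with $C_A'$ large, the upper bound shows that the contribution of $|z|>R$ to this norm tends to $0$ as $n\to\infty$. So $\sup_{B_R}|E|\geq1/C_k$. The function $\log\sup_{B_r}|E|$ is convex in $\log r$. Comparing the radii $\rho<R<eR$ gives
$$
\log\sup_{B_\rho}|E|\geq-C_AnR\log(eR/\rho)\geq-C_Ak^3n^2\log k .
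$$
This suffices, since $\eta^2\rho^2=k^3n^2/\eta$ and $n\rho\le k^3n^2$.
\end{proof}

\begin{proposition}\label{prop:aux}
There are Hermitian formal polynomials $E,E'$ of size $O(1)$, with $E$ of height $1$, such that
$$
|E'L_U-EL_V|(z,\by)\le e^{-N}e^{2b|z|^2}\qquad(z\in\C^d).
$$
\end{proposition}

\begin{proof}
\textbf{Step 1: a Hermitian $E$ that is almost divisible by $L_U$.}
Put $\|P\|_*=\sup|P(z,\by)|e^{-b|z|^2/10}$. We estimate homogeneous Taylor terms in $z$ by Cauchy's inequality and the identity $\sup_rr^je^{-br^2/10}=(5j/(eb))^{j/2}$.

If $E$ has size $1$ and height $1$, its term of degree $j\geq1$ has norm at most $e^{Cn}(CN/j)^{j/2}$. So for $J=\lceil C_1N\rceil$ with $C_1$ large, its Taylor polynomial $\hat E$ of degree $J$ satisfies
$$
\|E-\hat E\|_*\le e^{-4N},\qquad\|\hat E\|_*\le e^{CN}.
$$
Since $|L_U|\le C_ke^{c|z|^2}$, the term of degree $j$ of $L_U$ has norm at most $C_k(10c/b)^{j/2}$. As $c\le e^{-k^2}$, the Taylor polynomial $\hat L$ of degree $\lfloor N/k\rfloor$ satisfies $\|L_U-\hat L\|_*\le e^{-kN/3}$.

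Consider the polynomials of degree at most $J$ in $z$ and less than $k$ in each $y_i$. Let $k_0$ be the degree of $L_U$ in $\by$. The products $\Psi\hat L$, with $\Psi$ of degree at most $J-\lfloor N/k\rfloor$ in $z$ and less than $k-k_0$ in each $y_i$, form a subspace of codimension at most
$$
Ck^{3d-1}N^d=Ck^{6d-1/2}n^{2d}.
$$
The Hermitian formal polynomials of size $1$ form a real space of dimension at least $k^{6d}n^{2d}/C$. So one of them, of height $1$, satisfies $\hat E=\Psi\hat L$.

The supremum of $\hat L$ on the unit polydisc is at least $1/C_k$. By (F4), on polydiscs with radii $\max(1,|z_i|)$ in $z$ and $1$ in $\by$, we get $\|\Psi\|_*\le e^{CN}$. With $\Phi=\Psi L_V$ it follows that
\begin{equation}\label{eq:div}
|E-\Psi L_U|\le2e^{-4N}e^{b|z|^2/5},\qquad|\Phi|\le e^{CN}e^{b|z|^2/5}.
\end{equation}
The same bounds hold for each coefficient in $\by$. Put $\varphi(z)=e^{-b|z|^2/2}\Phi(z,\by(z))$. At the point $(\lambda,\by(\lambda))$ we have $\Phi=m_\lambda\Psi L_U$ by \eqref{eq:m}, and $m_\lambda E$ is real. Therefore
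\begin{equation}\label{eq:real}
\sum_{\lambda\in\Lambda}|\im\varphi(\lambda)|\le C_ke^{-4N}.
\end{equation}

\textbf{Step 2: $\Phi$ is almost a Hermitian formal polynomial.}
We work in $\cF_b$. For $G(z)=z^\nu e^{-c\bar\ell\cdot z}$, formula \eqref{eq:diff} reads
$$
\langle F,W_z\cR G\rangle=e^{-b|z|^2/2}e^{-c\ell\cdot\bar z}\bigl((\bar z-b^{-1}\partial)^\nu F\bigr)(z+c\ell/b).
$$
This relation is triangular in $\nu$. Hence we can write
\begin{equation}\label{eq:corr}
e^{-b|z|^2/2}\Phi(z,\by(z))=\sum_\beta\langle F_\beta,W_z\cR G_\beta\rangle ,
\end{equation}
where the $F_\beta$ and the $\by$-coefficients of $\Phi$ are finite combinations of translates and derivatives of each other. These combinations do not depend on $n$. By \eqref{eq:div}, $|F_\beta|\le e^{CN}e^{b|z|^2/4}$.

By \eqref{eq:weyl}, $\overline{\varphi(z)}=\sum_\alpha\langle G_\alpha,W_z\cR F_\alpha\rangle$. Put $s_{\beta\alpha}(\mu)=\langle W_{\mu/b}\tilde G_\beta,F_\alpha\rangle$, and let $v$ be the covolume factor in \eqref{eq:J}. Then \eqref{eq:J} and Lemma \ref{lem:dual} give
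$$
v\sum_\lambda\varphi(\lambda)W_\lambda\cR\tilde G_\beta=F_\beta,\qquad
v\sum_\lambda\overline{\varphi(\lambda)}W_\lambda\cR\tilde G_\beta=\sum_{\mu,\alpha}s_{\beta\alpha}(\mu)W_{\mu/b}G_\alpha .
$$
By \eqref{eq:real}, the two right sides differ by at most $C_ke^{-4N}$ in norm. Pairing their difference with $W_{\mu/b}\tilde G_\alpha$ shows that $|\overline{s_{\alpha\beta}(\mu)}-s_{\beta\alpha}(\mu)|\le C_ke^{-4N}$. The growth bounds for $\tilde G_\beta$ and $F_\alpha$ give $|s_{\beta\alpha}(\mu)|\le e^{CN}e^{-|\mu|^2/(8b)}$.

Let $s'(\mu)$ be the Hermitian part of the matrix $s(\mu)$. For a large constant $C_2$, the functions
$$
F_\beta'=\sum_{|\mu|\le C_2n}\sum_\alpha s'_{\beta\alpha}(\mu)W_{\mu/b}G_\alpha
$$
satisfy $\|F_\beta-F'_\beta\|\le e^{-3N}$. Since $W_{\mu/b}\mathcal X_k=e_\mu\mathcal X_k$, they correspond under \eqref{eq:corr} to a formal polynomial $E'=\sum e_\mu P_\mu(\bx,\by)$ of size $C_2$. We have $|E'-\Phi|\le C_ke^{-3N}e^{b|z|^2}$, and
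$$
e^{-b|z|^2/2}e_\mu(z)P_\mu(\bx(z),\by(z))=e^{i\im(\bar\mu\cdot z)}\sum_{\alpha,\beta}s'_{\beta\alpha}(\mu)\langle\cR W_{\mu/b-z}G_\alpha,G_\beta\rangle .
$$
The last sum is real, because $\cR W_{\mu/b-z}$ is self-adjoint. So $P_\mu(\bx(z),\by(z))$ is real for all $z$. The products $G_\alpha\overline{G_\beta}$ are linearly independent, so $E'$ is Hermitian. The assertion now follows from
$$
E'L_U-EL_V=(E'-\Phi)L_U-(E-\Psi L_U)L_V.\qedhere
$$
\end{proof}

\subsection{Passage to an exact identity}

Fix a nonprincipal ultrafilter on the set of indices $k$. From now on, all statements and limits concerning sequences in $k$ are taken along this ultrafilter. A sequence of numbers is \emph{moderate} if its modulus is at most $e^{C\rho^2}$ for some $C$. It is \emph{negligible} if its modulus is at most $e^{-C\rho^2}$ for every $C$. A sequence that is not negligible has a moderate inverse. By \eqref{eq:par}, $e^{-N}$ is negligible. By the choice of $n$, quantities bounded below by $1/C_k$ are not.

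Consider sequences of functions $P(z,\by)$, entire in $z$ and polynomial of degree $O(k)$ in $\by$, whose supremum on $B_{A\rho}\times\T^{3d}$ is moderate for each $A$. Let $\cH$ be this ring modulo the sequences for which all these suprema are negligible.

The ring $\cH$ is an integral domain. Indeed, if $P\ne0$, then by (F1) the mean of $|\log|P(\rho z,\by)||$ over any fixed large ball in $\C^{4d}$ is $O(\rho^2)$. This property passes to products, and it fails for negligible sequences. Let $\cH_0$ be the subring of elements free of $\by$, and let $\cM$ be its field of fractions. The operators $\partial_j$ and $\tau_\lambda$, $\lambda\in\Lambda$, act on $\cM$.

Let $\cB$ be the ring of sequences of formal polynomials of size $O(1)$ and moderate height, modulo those of negligible height. By Lemma \ref{lem:res}, substitution embeds $\cB$ in $\cH$. Let $\cB_x$, $\cB_y$ and $\cB_0$ be the subrings of elements free of $\by$, of $\bx$, and of both. Let $K\subseteq\cM$ be the field of fractions of $\cB_0$.

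The involution $\times$ extends to the fractions of $\cB$. The field $K$ is stable under $\times$, $\partial_j$ and $\tau_\lambda$. On $K$, the involution commutes with $\tau_\lambda$, since $e_\mu(\lambda)$ is real. The variables $\bx$ are algebraically independent over $K$, and the variables $\by$ over $\cM$. Symbols such as $K[\bx,\by]$ denote ordinary polynomial rings, whose elements have degree independent of $k$.

Put $M=V/U\in\cM$, and let $\Pi$ be the real span of
$$
\{\lambda=2(\ell-\ell'):\ \ell,\ell'\in\Sigma,\ \tau_\lambda M=M\}.
$$

\begin{lemma}\label{lem:Pi}
The subspace $\Pi$ is proper.
\end{lemma}

\begin{proof}
The finitely many functions $U\tau_\lambda V-V\tau_\lambda U$ in question do not depend on $n$. So they are negligible only if they vanish identically. If $\Pi=\C^d$, the meromorphic functions $V/U$ are therefore periodic under a fixed lattice $\Lambda_1$. Choose $z_0$ with $U(z_0)\neq0$. Then $U(z_0)V-V(z_0)U\in\cF_c$ vanishes on $z_0+\Lambda_1$. For small $c$ it is zero, by Section \ref{sec:lat} applied to the Gaussian. This contradicts the independence of $U$ and $V$.
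\end{proof}

\begin{proposition}\label{prop:fact}
There are $\psi\in\cM$ and matrices $\gamma,\gamma'\in K^{I\times I}$, Hermitian with respect to $\times$, such that
$$
D_\beta U=\psi A_\beta,\quad D_\beta V=\psi B_\beta,\qquad\text{where}\quad
A_\beta=\sum_{\alpha\in I}\gamma_{\alpha\beta}\fm_\alpha^\times,\quad B_\beta=\sum_{\alpha\in I}\gamma'_{\alpha\beta}\fm_\alpha^\times .
$$
\end{proposition}

\begin{proof}
Divide the polynomials of Proposition \ref{prop:aux} by the larger of their heights. We obtain Hermitian $E,E'\in\cB$, not both zero, with $E'L_U=EL_V$ in $\cH$. Since $L_U\neq0$, we have $E\neq0$. Put $m=E'/E=L_V/L_U$. Then $m^\times=m$.

We claim that $m\in K(\bx,\by)$. An element of $\cH$ vanishes if and only if its coefficient at $\by^\nu$ vanishes for every sequence $\nu=(\nu_k)$ of exponents; to see this, choose the largest coefficient. So the linear relations over $\cH_0$ among the finitely many elements $\fm_\beta E$ and $\fm_\beta E'$ are the solutions of a homogeneous linear system with coefficients in $\cB_x$. This system has a nonzero solution in $\cM$, and hence one in $\cB_x$. Thus $m=P/Q$ with $P,Q\in\cB_x[\by]$.

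Now $PQ^\times=QP^\times$ is a nontrivial linear relation over $\cB_y$ among finitely many of the elements $\bx^\nu P$ and $\bx^\nu Q$. Taking coefficients in $\bx$ turns it into a homogeneous system over $\cB_0[\by]$. As before, this system has a nonzero solution in $\cB_0[\by]$. The claim follows.

Write $m=\Gamma'/\Gamma$ in lowest terms in $K[\bx,\by]$. The pair $(\Gamma,\Gamma')^\times$ is a $K$-multiple of $(\Gamma,\Gamma')$. Replace $(\Gamma,\Gamma')$ by the sum of the two pairs or, if this sum is zero, by $i(\Gamma,\Gamma')$. Then $\Gamma$ and $\Gamma'$ are Hermitian. They are coprime in $K(\bx)[\by]$ by Gauss's lemma, and so also in $\cM[\by]$. Hence $(L_U,L_V)=\psi(\Gamma,\Gamma')$ with $\psi\in\cM[\by]$.

The polynomial $L_U$ is irreducible, being $t_0Uy_1$ plus terms free of $y_1$. If $\psi\notin\cM$, then $L_U$ divides $L_V$, so $L_V=ML_U$. This gives $\tau_\ell M=M$ for all $\ell\in\Sigma$, contrary to Lemma \ref{lem:Pi}. Thus $\psi\in\cM$, and the only monomials in $\by$ that occur in $\Gamma,\Gamma'$ are the $\fm_\beta$. By symmetry, the only monomials in $\bx$ are the $\fm_\alpha^\times$.
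\end{proof}

\subsection{The structure of the common factor}

Put $M_\ell=\tau_\ell M$. The product rule gives
\begin{equation}\label{eq:leib}
B_\ell=M_\ell A_\ell,\qquad B_j=M_{\ell_j}A_j+(D_jM)A_{\ell_j}.
\end{equation}
The next lemma excludes the ambiguities that are special to the Gaussian.

\begin{lemma}\label{lem:notK}
We have $M\notin K$, and $\gamma_{00},\gamma'_{00}$ are not both zero.
\end{lemma}

\begin{proof}
Suppose that $M\in K$, and let $\ell\in\Sigma_0$ be $\Pi$-isolated in $\Sigma$. By \eqref{eq:leib} and Hermitian symmetry, $(M_\ell-M_{\ell'}^\times)\gamma_{\ell'\ell}=0$ for all $\ell'\in\Sigma$. If $M_\ell=M_{\ell'}^\times$, then $M^\times=\tau_{\ell-\ell'}M$. Hence $\tau_{2(\ell-\ell')}M=M$, and so $\ell'=\ell$. Thus $\gamma_{\ell'\ell}=0$ for $\ell'\ne\ell$. The second formula in \eqref{eq:leib} now gives $\gamma'_{\ell j}=M_{\ell_j}\gamma_{\ell j}$, and the same argument gives $\gamma_{j\ell}=0$. Therefore
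$$
\tau_\ell U=\psi\gamma_{\ell\ell}\,\overline{t_\ell}\,e^{-c\bar\ell\cdot z},\qquad\gamma_{\ell\ell}^\times=\gamma_{\ell\ell}\neq0 .
$$
Apply this to the three points of Lemma \ref{lem:Sigma}. For $U_1=\tau_\ell U$ we get
$$
\tau_aU_1=s\,r\,e^{-c\bar a\cdot z}U_1,\qquad\tau_{a'}U_1=s'r'e^{-c\bar a'\cdot z}U_1,
$$
where $s,s'$ are nonzero constants and $r,r'\in K\setminus\{0\}$ are fixed by $\times$. Since $\tau_a$ and $\tau_{a'}$ commute,
$$
e^{2ic\im(\bar a\cdot a')}=\frac{r'\,\tau_{a'}r}{r\,\tau_ar'} .
$$
The right side is fixed by $\times$, so $\sin(2c\im(\bar a\cdot a'))$ is negligible. But this number is nonzero and does not depend on $n$. This contradiction shows that $M\notin K$.

Now suppose that $\gamma_{00}=\gamma'_{00}=0$. Then $M=B_0/A_0$ lies in $K(x_2,\dots,x_{3d})$, as do its translates and derivatives. Row $0$ of $\gamma$ is nonzero, because $A_0\ne0$. Compare the coefficients of $x_1$ in \eqref{eq:leib}. If some $\gamma_{0\ell}\neq0$, then $M_\ell=\gamma'_{0\ell}/\gamma_{0\ell}$. Otherwise some $\gamma_{0j}\ne0$, and $M_{\ell_j}=\gamma'_{0j}/\gamma_{0j}$. In both cases $M\in K$, which we have excluded.
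\end{proof}

Extend $e_\mu$ to $\C^{2d}$ by $e_\mu(z,w)=e^{\bar\mu\cdot z+\mu\cdot w}$. Representatives $P$ of elements of $\cB_0$ thereby become functions of $(z,w)$, with $P(z,0)=P(z)$. For $\lambda\in\Lambda$ they satisfy
\begin{equation}\label{eq:sym}
P(z+\lambda,w-\bar\lambda)=P(z,w),\qquad P^\times(\lambda+\bar w,\bar z)=\overline{P(\lambda+z,w)} .
\end{equation}
On $K$ we have $\partial P/\partial w_j=(\partial_jP^\times)^\times$.

\begin{proposition}\label{prop:coc}
The factor $\psi$ can be chosen so that $\kappa_\lambda=\tau_\lambda\psi/\psi$ and $\omega_j=\partial_j\psi/\psi$ belong to $K$, and so that, with $\Omega=\sum_j(\omega_j\,dz_j+\omega_j^\times\,dw_j)$,
\begin{equation}\label{eq:coc}
\tau_{\ell'}(\kappa_\ell^\times/\kappa_\ell)=\kappa_\ell^\times/\kappa_\ell,\qquad
d\kappa_\ell/\kappa_\ell=\tau_\ell\Omega-\Omega,\qquad d\Omega=0\qquad(\ell,\ell'\in\Sigma).
\end{equation}
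\end{proposition}

\begin{proof}
This proof is symmetric in $U$ and $V$, so assume that $\gamma_{00}\neq0$. Since $\gamma_{00}^\times=\gamma_{00}$, we can absorb this entry into $\psi$ and assume $\gamma_{00}=1$. Then $A_0$ is $\overline{t_0}x_1$ plus terms free of $x_1$, so it is irreducible. It does not divide $B_0$, since $M\notin K$.

Let $\mathcal W$ be the $K$-span of the $\fm_\alpha^\times$. It is stable under $\tau_\lambda$ and $\partial_j$. Suppose that $s\in\cM$ and $sA_0,sB_0\in\mathcal W$. Then $A_0$ divides $(sA_0)B_0$, so it divides $sA_0$. Comparing coefficients of $x_1$ gives $s\in K$.

The relations $\psi A_0=\tau_{-\ell}(\psi A_\ell)$ and $\psi B_0=\tau_{-\ell}(\psi B_\ell)$ allow us to apply this to $s=\psi/\tau_{-\ell}\psi$. Since $\Sigma$ generates $\Lambda$, all $\kappa_\lambda$ lie in $K$. Consequently $\partial_jU,\partial_jV\in\psi\mathcal W$, and the same observation gives $\omega_j\in K$. We thus have
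\begin{equation}\label{eq:cols}
A_\ell=\kappa_\ell\tau_\ell A_0,\qquad A_j=\kappa_{\ell_j}\tau_{\ell_j}(\partial_j+\omega_j)A_0 .
\end{equation}
The coefficients of $\fm_0^\times$ give row $0$ of $\gamma$. By symmetry, column $0$ is
$$
\gamma_{\ell0}=\kappa_\ell^\times,\qquad\gamma_{j0}=\kappa_{\ell_j}^\times\tau_{\ell_j}\omega_j^\times .
$$
Insert this into \eqref{eq:cols}, and write $\ell^{(j)}$ for the $j$-th coordinate of $\ell$. We find
\begin{align*}
\gamma_{\ell\ell'}&=e^{-c\bar\ell\cdot\ell'}\kappa_{\ell'}\,\tau_{\ell'}\kappa_\ell^\times,\\
\gamma_{j\ell}&=\gamma_{\ell_j\ell}\bigl(\tau_{\ell+\ell_j}\omega_j^\times-c\ell^{(j)}\bigr),\\
\gamma_{\ell j}&=\gamma_{\ell\ell_j}\bigl(\tau_{\ell_j}(\omega_j+\partial_j\kappa_\ell^\times/\kappa_\ell^\times)-c\overline{\ell^{(j)}}\bigr).
\end{align*}
The relation $\gamma_{\ell\ell'}=\gamma_{\ell'\ell}^\times$ says that $\kappa_{\ell'}\tau_{\ell'}\kappa_\ell^\times=\kappa_\ell^\times\tau_\ell\kappa_{\ell'}$. Dividing by $\kappa_{\ell'}\tau_{\ell'}\kappa_\ell=\kappa_\ell\tau_\ell\kappa_{\ell'}$ gives the first identity in \eqref{eq:coc}.

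The relation $\gamma_{\ell j}=\gamma_{j\ell}^\times$ says that
\begin{equation}\label{eq:dk}
\partial_j\kappa_\ell^\times/\kappa_\ell^\times=\tau_\ell\omega_j-\omega_j .
\end{equation}
Applying $\times$ gives the $dw$-part of the second identity. Its $dz$-part holds by definition.

Finally, \eqref{eq:cols} and \eqref{eq:dk} yield
$$
\gamma_{ij}=\gamma_{\ell_i\ell_j}\,\tau_{\ell_i+\ell_j}\Bigl[\bigl(\omega_j-c\overline{\ell_i^{(j)}}\bigr)\bigl(\omega_i^\times-c\ell_j^{(i)}\bigr)+\partial_j\omega_i^\times-c\delta_{ij}\Bigr].
$$
So $\gamma_{ij}=\gamma_{ji}^\times$ gives $\partial\omega_i^\times/\partial z_j=\partial\omega_j/\partial w_i$. Together with $\partial_i\omega_j=\partial_j\omega_i$ and its image under $\times$, this is $d\Omega=0$.
\end{proof}

\subsection{The phase at most lattice points}

Let $\Lambda_\rho=\{\sum n_ia_i:n_i\in\Z,\ |n_i|\le\rho\}$. The word \emph{most} will mean all but a proportion $O(\eta)$.

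\begin{proposition}\label{prop:most}
There are affine characters $\theta=\theta_k$ such that $\cT U-\theta\overline{\cT U}$ is uniformly negligible on most of $\Lambda_\rho$.
\end{proposition}

\begin{proof}
Choose $Q\in\cB_0$, with real coefficients and height $1$, such that $\cB_0[1/Q]$ contains all $\gamma_{\alpha\beta}$, $\omega_j$ and $\kappa_{a_i}^{\pm1}$, and such that $QA_0\in\cB_x$. Let $Z_0$ be $QA_0$ divided by its height, and put $Z=UQZ_0$. Then $\psi=U/A_0$ is a unit of $\cH_0[1/Z]$. By Lemma \ref{lem:res} and (F1), for each fixed $A$,
\begin{equation}\label{eq:tame}
\sup_{B_{A\rho}}\log|P|\le C_A\eta^2\rho^2,\qquad\frac1{|B_{A\rho}|}\int_{B_{A\rho}}\bigl|\log|P|\bigr|\le C_A\eta^2\rho^2 .
\end{equation}
This holds for $P=U,Q,Z_0,Z$ on $\C^d$, and for $P=Q$ on $\C^{2d}$.

We fix representatives of all these elements and evaluate identities by clearing denominators. An identity then holds up to a uniformly negligible error on any subset of $B_{A\rho}$ where the denominators involved have modulus at least $e^{-A\rho^2}$. For identities between units the relative error is negligible too, which we denote by $\simeq$. The relation $\simeq$ is preserved under products of $O(\rho)$ factors.

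\textbf{Step 1: a connected set of regular points.}
Let $\mathcal E_i$ be the set of $z\in B_{A\rho}$ such that $|Z|<e^{-\rho^2}$ somewhere on the segment $z+[-2\rho,2\rho]a_i$. Slice $B_{A\rho}$ by complex lines parallel to $a_i$. By \eqref{eq:tame}, the slices on which $|Z|<e^{-\eta\rho^2}$ throughout fill a volume $O(\eta\rho^{2d})$. On every other line, (F2) gives $|Z|\geq e^{-\rho^2}$ in the relevant range, outside discs of total radius $O(\eta\rho)$. Such a line meets $\mathcal E_i$ in area $O(\eta\rho^2)$. Thus $|\mathcal E_i|=O(\eta\rho^{2d})$.

Take $A$ large, and let $r_0\in(0,1/2)$ be a small constant, specified in Step 2. By averaging, there is $q\in B_{r_0}$ such that $\lambda+q\notin\bigcup_i\mathcal E_i$ for most $\lambda\in\Lambda_\rho$. Call $\lambda\in\Lambda_\rho$ \emph{regular} if $|Z(\lambda+q)|\geq e^{-\rho^2}$. For each $i$, most lines of $\Lambda_\rho$ in direction $a_i$ consist of regular points.

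Join two random points of $\Lambda_\rho$ by changing their coordinates one after the other. Each leg of this path lies on a uniformly distributed line. So there is $\lambda_*$ such that most $\lambda\in\Lambda_\rho$ are joined to $\lambda_*$ by $O(\rho)$ steps $\pm a_i$ through regular points. Call these points \emph{accessible}.

\textbf{Step 2: a path of integration.}
Let $\mu_1,\dots,\mu_{2d}$ be a basis of $\Lambda^*$. The functions $\zeta_i=e_{\mu_i}(z,w)$ are local coordinates at $0\in\C^{2d}$. So if $r_0$ is small, there is a holomorphic map $\iota:\{|t|\le1\}\to B_{1/2}$ with
$$
\iota(0)=(q,0),\qquad\iota(1)=(0,\bar q),
$$
along which each $\zeta_i$ is affine in $t$ and $|\zeta_i-1|\le1/2$.

For regular $\lambda$, the function $Q((\lambda,0)+\iota(t))$ is a polynomial in $t$ of degree $O(n)$, up to a factor of modulus $e^{O(n)}$. By \eqref{eq:sym} and \eqref{eq:tame}, its modulus at $t=0$ and at $t=1$ is at least $e^{-2\rho^2}$. Together these polynomials have at most $n^C$ roots. Choose $\phi\in(0,\pi/4)$ such that the rays $\arg t=\phi$ and $\arg(1-t)=-\phi$ make an angle of at least $n^{-C'}$ with every root, as seen from $0$ and from $1$ respectively.

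On each ray, each polynomial has modulus at least $n^{-O(n)}$ times its modulus at the vertex. Follow the two rays from $0$ to $1$, and let $\sigma$ be the image of this path under $\iota$. Since $n\log n\le\rho^2$, we have $|Q|\geq e^{-C\rho^2}$ on $(\lambda,0)+\sigma$ for every regular $\lambda$. Define
$$
\Theta(\lambda)=\frac{\psi(\lambda+q)}{\overline{\psi(\lambda+q)}}\,\exp\int_{(\lambda,0)+\sigma}\Omega .
$$

\textbf{Step 3: $\Theta$ is almost multiplicative.}
Let $a=a_i$, and let $\lambda$ and $\lambda+a$ be regular. Integrating the second identity of \eqref{eq:coc} and using \eqref{eq:sym}, we obtain
$$
\frac{\Theta(\lambda+a)}{\Theta(\lambda)}\simeq\frac{\kappa_a(\lambda+q)}{\overline{\kappa_a(\lambda+q)}}\cdot\frac{\kappa_a(\lambda,\bar q)}{\kappa_a(\lambda+q)}
\simeq\overline{(\kappa_a^\times/\kappa_a)(\lambda+q)} .
$$
By the first identity of \eqref{eq:coc}, the last expression is the same, up to $\simeq$, at all accessible points. Hence there is an affine character $\theta$ with $\Theta/|\Theta|\simeq\theta$ at all accessible points.

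\textbf{Step 4: evaluation of $\Theta$.}
By (F3) and \eqref{eq:tame}, for most $\lambda\in\Lambda_\rho$ the function $Z$ has no zero in the unit ball about $\lambda$. Likewise, for most $\lambda$ the function $Q$ has no zero in the unit ball about $(\lambda,0)\in\C^{2d}$. To see this, apply (F3) to the lattice $\Lambda\times\bar\Lambda$. By \eqref{eq:sym}, every exceptional $\lambda$ produces the exceptional points $(\lambda+\lambda',-\overline{\lambda'})$ for all $\lambda'\in\Lambda_\rho$.

Let $\lambda$ be accessible and have both properties. Harnack's inequality gives $|Z|,|Q|\geq e^{-C\rho^2}$ on the concentric balls of radius $1/2$. So $d\Omega$ is negligible there. By Stokes' theorem we may replace $\sigma$, with negligible error, by the two segments $(q,0)\to(0,0)\to(0,\bar q)$.

Let $J_\lambda$ be the integral over the first segment. Then $e^{J_\lambda}\simeq\psi(\lambda)/\psi(\lambda+q)$. By \eqref{eq:sym}, the integral over the second segment is $-\overline{J_\lambda}$. Therefore
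$$
\Theta(\lambda)\simeq\psi(\lambda)/\overline{\psi(\lambda)},\qquad\text{and so}\qquad\theta(\lambda)\simeq\psi(\lambda)/\overline{\psi(\lambda)} .
$$
Since $\gamma$ is Hermitian, Proposition \ref{prop:fact} shows that $\cT U(\lambda)$ is $\psi(\lambda)$ times a moderate real number, up to a negligible error. The assertion follows.
\end{proof}

\subsection{From most points to all points}\label{sec:uc}

\begin{proof}[End of the proof of Theorem \ref{thm:rig}]
Let $r=\cT U-\theta\overline{\cT U}$, with $\theta$ from Proposition \ref{prop:most}. Then $|r(\lambda)|\le C_ke^{c|\lambda|^2}$. Put $\delta=1/\log k$, and fix $\epsilon_1\in(0,1)$ with $\Lambda\cap B_{5\epsilon_1\rho}\subseteq\Lambda_\rho$.

For $v\in B_{\epsilon_1\rho}$ choose $\lambda(v)\in\Lambda$ maximizing $|r(\lambda)|e^{-\delta|\lambda-v|^2}$. By \eqref{eq:sep}, the maximum is at least $e^{-2\delta\epsilon_1^2\rho^2}$. It follows that $|\lambda(v)|\le4\epsilon_1\rho$ and $|r(\lambda(v))|\geq e^{-\rho^2}$. By Proposition \ref{prop:most}, $\lambda(v)$ takes only $O(\eta\rho^{2d})$ values. Comparing volumes, we find $v,v'$ with
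$$
\lambda(v)=\lambda(v')=:\lambda_1,\qquad|v-v'|\geq\eta^{-1/(2d)}/C .
$$
Put $\xi=\delta(2\lambda_1-v-v')$ and $\zeta=\delta(v-v')$, so that $|\zeta|\to\infty$. The two maximality properties show that
\begin{equation}\label{eq:R}
R(\nu):=e^{-\bar\xi\cdot\nu}\,\frac{r(\lambda_1+\nu)}{r(\lambda_1)}\qquad\text{satisfies}\qquad|R(\nu)|\le e^{\delta|\nu|^2-|\re(\bar\zeta\cdot\nu)|}\quad(\nu\in\Lambda).
\end{equation}
The pointwise limit $R_\infty$ is therefore bounded, equals $1$ at the origin, and is supported in a real hyperplane through the origin. Consider its spectrum, that is, the support of its Fourier transform in the dual torus of $\Lambda$. This set is nonempty and invariant under a nontrivial one-parameter subgroup. In particular it is infinite.

On the other hand, $R$ is a linear combination of $R_1$ and $\chi\overline{R_1}$, where $\chi$ is a character and
$$
R_1(\nu)=e^{-\bar\xi\cdot\nu}\,\cT U(\lambda_1+\nu)=\sum_{\ell\in\Sigma}e^{-c\ell\cdot\bar\nu}\Bigl(F_{\ell0}(\nu)+\sum_j\bar\nu_jF_{\ell j}(\nu)\Bigr).
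$$
Here each $F_{\ell j}$ is entire and bounded by some multiple of $e^{c|\nu|^2}$. Let $\chi_\infty=\lim\chi$, and choose $\chi_0\notin\{1,\chi_\infty\}$ in the spectrum of $R_\infty$.

Let $s$ be given by Lemma \ref{lem:ker} for $\chi_0$. For large $k$ it annihilates each $F=F_{\ell j}$. Then $s*(\bar\nu_jF)=-(\bar\nu_js)*F$ extends to an entire function bounded by a multiple of $e^{2c|\nu|^2}$. So $s*s$ annihilates $\bar\nu_jF$ as well. Hence the convolution product $s_1$ of the kernels $e^{-c\ell\cdot\bar\nu}(s*s)(\nu)$, $\ell\in\Sigma$, annihilates $R_1$. Construct $s_2$ in the same way from the character $\chi_\infty\overline{\chi_0}$. Then
$$
s_1*(\chi\overline{s_2})*R=0 .
$$
The kernels $s_1*(\chi\overline{s_2})$ obey a Gaussian bound that is uniform in $k$. Since $c\to0$, their limit $s_\infty$ satisfies $s_\infty*\chi_0\neq0$. Since $\delta\to0$, \eqref{eq:R} and dominated convergence give $s_\infty*R_\infty=0$. So $\chi_0$ is not in the spectrum of $R_\infty$. This contradiction proves the theorem.
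\end{proof}

\subsection{Implications for sampled STFT phase retrieval}\label{sec:impl}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\Lambda=\{x-i\omega:(x,\omega)\in\cL_0\}$ and $c=\pi\varepsilon^2$. The identification of $\ltd$ with $\cF_c$ takes $\cL$ to $\Lambda$. The window belonging to \eqref{eq:p} has Bargmann transform $p^*(\pi\varepsilon z)$.

\textbf{Choice of the window.}
Choose $g_0\in\mathcal U\setminus\{0\}$ such that $Bg_0$ is a polynomial. Write $Bg_0(z)=P(\pi\bar a_1\cdot z,\dots,\pi\bar a_{2d}\cdot z)$ with a polynomial $P$. Apply Lemma \ref{lem:Sigma} to
$$
\Sigma_1=\Bigl\{\sum n_ia_i:0\le n_i\le\deg P+1\Bigr\}.
$$
With $a=\sum a_i$, the function
$$
e^{\pi\varepsilon\bar a\cdot z}\,P\Bigl(\frac{e^{\pi\varepsilon\bar a_1\cdot z}-1}\varepsilon,\dots,\frac{e^{\pi\varepsilon\bar a_{2d}\cdot z}-1}\varepsilon\Bigr)
$$
has the form $p^*(\pi\varepsilon z)$, except that some coefficients $t_\ell$ vanish. Replace these by $\varepsilon$, and let $g$ be the resulting window.

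As $\varepsilon\to0$, we have $Bg\to Bg_0$ locally uniformly, with a uniform bound $Ce^{C|z|}$. So $g\to g_0$ in $\mathscr S(\R^d)$. For small $\varepsilon$ we therefore have $g\in\mathcal U$, condition \eqref{eq:dom} holds, and $c<c_0$.

\textbf{The equivalence.}
Proposition \ref{prop:eq} shows that (2) implies (1). Assume (1). If $f$ and $h$ are linearly dependent, then $f\sim h$, because $\cA_gf|_\cL$ determines $f$. Otherwise apply Theorem \ref{thm:rig} to the images of $f+h$ and $i(f-h)$ in $\cF_c$. Its hypothesis is exactly (1). We obtain $\theta_0\in\T$ and $w\in\R^{2d}$ such that, for $\lambda\in\cL$,
\begin{equation}\label{eq:twin}
\cA_gf(\lambda)=\theta_0e^{2\pi i[w,\lambda]}\,\overline{\cA_gh(\lambda)}=\theta_0\langle W_w\cR g,W_\lambda W_w\cR h\rangle .
\end{equation}
By \eqref{eq:J},
$$
\vol(\cL)\,S_gf=\theta_0\sum_{\nu\in\cL^\circ}\langle g,W_\nu W_w\cR h\rangle\,W_\nu W_w\cR g\in\cV_w .
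$$
By Section \ref{sec:lat}, $f\in\cV_w$, and $f$ has an expansion \eqref{eq:pair} with coefficients in $\ell^2$. Proposition \ref{prop:eq} and \eqref{eq:twin} give $\cA_gh=\theta_0\cA_gf_\times$ on $\cL$. Hence $h=\theta_0f_\times$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
We keep the windows just constructed and take $\varepsilon$ small.

\textbf{Proof of (1).}
It suffices to show that $\cV_0\cap\cV_w=\{0\}$ for $w\notin\cL^\circ$. For then a nonzero $f$ has at most one expansion \eqref{eq:pair}, and so at most one partner $f_\times$.

Take $w$ of minimal length in its coset, so that $|\nu\pm w|\geq|\nu|/2$ for $\nu\in\cL^\circ$. Put
$$
\phi_1=\cR g,\qquad\phi_2=\frac{W_w\phi_1-\phi_1}{\min(1,|w|)} .
$$
The Gram matrix of $\phi_1,\phi_2$ is bounded below, uniformly in $w$ and in small $\varepsilon$. This follows by compactness: $\cR g_0$ is an eigenvector of no $W_z$ with $z\neq0$, hence of no generator of a group $(W_{tz})_{t\in\R}$, and $W_z\to0$ weakly at infinity.

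For $|w|\le1$ the functions $\phi_2$ are bounded in $\mathscr S(\R^d)$. For $|w|>1$ we use $|\nu\pm w|\geq|\nu|/2$. In both cases $|\langle\phi_i,W_\nu\phi_j\rangle|\le C|\nu|^{-2d-1}$ for $\nu\in\cL^\circ\setminus\{0\}$. So for small $\varepsilon$ the system $\{W_\nu\phi_1,W_\nu\phi_2:\nu\in\cL^\circ\}$ is a Riesz sequence. This gives $\cV_0\cap\cV_w=\{0\}$.

\textbf{Proof of (2).}
By Theorem \ref{thm:B}, $\cN(g,\cL)\subseteq\cV:=\bigcup_w\cV_w$. The orthogonal projections $P_w$ onto $\cV_w=W_w\cV_0$ are strongly continuous and $\cL^\circ$-periodic in $w$. Hence $\cV$ is closed.

Let $\phi$ be a normalized Hermite function whose degree exceeds that of $Bg_0$. It is not a multiple of any $W_z\cR g_0$, so $\sup_z|\langle\phi,W_z\cR g_0\rangle|<\|g_0\|$. As $\varepsilon\to0$, the Gram matrix of the generators of $\cV_w$ tends to $\|g_0\|^2$ times the identity, and the separation of $\cL^\circ$ tends to infinity. Therefore $\sup_w\|P_w\phi\|<1$ for small $\varepsilon$.

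Fix $f\in\ltd$ and $t>0$. If $f+tW_z\phi\in\cV_w$, then
$$
t\,\|(1-P_{w-z})\phi\|^2=|\langle(1-P_w)f,W_z\phi\rangle| .
$$
The left side is bounded below. The right side tends to $0$ as $|z|\to\infty$, uniformly in $w$, because the vectors $(1-P_w)f$ form a compact set. So $f+tW_z\phi\notin\cV$ for large $|z|$. Thus $\cV$ has empty interior.
\end{proof}

\subsection{The univariate case}

For $d=1$ the threshold does not depend on the shape of the lattice.

\begin{corollary}
There is an absolute constant $D_0$ such that every lattice in $\R^2$ of density at least $D_0$ admits a Schwartz window for which the conclusions of Theorem \ref{thm:B} and Corollary \ref{cor:C} hold.
\end{corollary}

\begin{proof}
Write the lattice as $\varepsilon S\Z^2$ with $S\in\mathrm{SL}_2(\R)$. A metaplectic operator for $S$ preserves $\mathscr S(\R)$, commutes with $\cR$, and conjugates $W_z$ to $W_{Sz}$. Apply it to the window obtained for $\varepsilon\Z^2$.
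\end{proof}

\section{Conclusion}

Sampling a spectrogram on any lattice, in any dimension and with any window, leaves the conjugation ambiguity \eqref{eq:pair}. On fine lattices this is the only ambiguity that the choice of window cannot remove. The converse cannot hold for all windows, as the Gaussian shows \cite{ABSW}. Our proof of it is by contradiction and gives no value for the threshold on $\varepsilon$, so the optimal density remains open. We also do not know whether the classification holds for a generic window on a fixed lattice.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:dual}}

Let $\Lambda^{(k)}=\{\sum n_ia_i:0\le n_i<k\}$. We have $W_{\mu/b}\mathcal X_k=e_\mu\mathcal X_k$ and $\langle F,z^\nu e^{\bar\xi\cdot z}\rangle=b^{-|\nu|}\partial^\nu F(\xi/b)$. After the substitution $\xi=bz$, it therefore suffices to solve the following problem. Given jets of order less than $dk$ at the points of $Z=\Lambda^*-c\Lambda^{(k)}$, all but finitely many of them zero, find an entire function with these jets that is bounded by a multiple of $e^{Ck^3|\xi|^2}$. Here $C$ must depend only on the $a_i$. Then $Ck^3b^2\le b/4$ if $C_0$ is large.

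Let $0\le\chi\le1$ be a smooth cut-off function, equal to $1$ near $0$ and supported in a ball so small that its translates by $\Lambda$ are disjoint, as are those by $\Lambda^*$. Put
$$
\phi_1(\xi)=\sum_{\ell\in\Lambda^{(k)}}\chi(\xi/c+\ell)\log|\xi/c+\ell|^2+C_1k^2\log(|\xi|^2+c^2k^2).
$$
The sum is supported in $|\xi|\le Cck$, and its Levi form is at least $-C/c^2$. On that ball the Levi form of $\log(|\xi|^2+c^2k^2)$ is at least $1/(Cc^2k^2)$. So $\phi_1$ is plurisubharmonic if $C_1$ is large.

If $C_0$ is large, then $\chi=1$ on that ball, and $\phi_1$ has $C^1$-norm $O(k^2)$ on the support of $\nabla\chi$. Hence
$$
\phi(\xi)=\sum_{\mu\in\Lambda^*}(\chi\phi_1)(\xi-\mu)+C_2k^2|\xi|^2
$$
is plurisubharmonic if $C_2$ is large. The function $\phi-C_2k^2|\xi|^2$ is bounded above, and $\phi-\log|\xi-\xi_0|^2$ is bounded near each $\xi_0\in Z$.

Choose $F_0\in C_c^\infty(\C^d)$ that is holomorphic near $Z$ and has the prescribed jets. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, there is $u$ with $\bar\partial u=\bar\partial F_0$ and
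$$
\int|u|^2e^{-2dk\phi}(1+|\xi|^2)^{-2}\le\int|\bar\partial F_0|^2e^{-2dk\phi}<\infty .
$$
Near $Z$ the function $u$ is holomorphic, and integrability forces it to vanish to order at least $dk$ on $Z$. So $F_0-u$ is entire and has the prescribed jets. The sub-mean value inequality gives the growth bound. \qed

\subsection{Proof of Lemma \ref{lem:ker}}

Write $\chi(\lambda)=e^{2i\im(\bar w\cdot\lambda)}$ with $w\notin\Lambda^*$. For small $b>0$ put $a=w/b$ and $Z=b^{-1}(\Lambda^*\cup(w+\Lambda^*))$. The normalized reproducing kernels of $\cF_{b/2}$ at points $\mu/b,\mu'/b\in Z$ have inner products of modulus $e^{-|\mu-\mu'|^2/(4b)}$. So they form a Riesz sequence, and some $G\in\cF_{b/2}$ vanishes on $Z\setminus\{a\}$ but not at $a$. Put
$$
s(\lambda)=G(\lambda)e^{-b|\lambda|^2},\qquad b_0=b/4 .
$$

Apply \eqref{eq:J} in $\cF_b$ with $f_3=G$, and pair both sides with the constant $1$. The choice $f_1=F$, $f_2=1$ gives $\sum_\lambda F(\lambda)s(-\lambda)=0$ for every $F\in\cF_b$. This includes all translates of an entire function that is $O(e^{b_0|z|^2})$. The choice $f_1=f_2=W_a1$ shows that $\sum_\lambda\chi(\lambda)s(-\lambda)$ is a nonzero multiple of $G(a)$. \qed

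\end{document}
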